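\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Lipschitz maps between nilpotent groups]{Lipschitz maps between
nilpotent groups, Massey products and quasi-retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lipschitz map between simply connected nilpotent Lie groups gives rise,
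by ergodic averaging, to a homomorphism between their real cohomology
algebras. If this homomorphism always came from a homomorphism of groups,
then quasi-isometric simply connected nilpotent Lie groups would be
isomorphic, as is conjectured.

We show that it need not: already for maps from the plane to the Heisenberg
group, averaging can fail to respect Massey products. We then construct a
finitely generated, torsion-free nilpotent group of class $3$ with an
epimorphism onto $\Z^2$ that has a Lipschitz section, but does not split,
even over the reals. The class and the rank of the quotient are the least
possible. We deduce that a quasi-retract of a finitely generated nilpotent
group need not be quasi-isometric to any of its subgroups. The
classification conjecture itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

Much of the algebraic structure of a nilpotent group can be read off from
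its large-scale geometry. Throughout, nilpotent Lie groups are connected and
simply connected, and they carry left-invariant Riemannian metrics; finitely
generated groups carry word metrics. A central conjecture asserts that
quasi-isometric nilpotent Lie groups are isomorphic; see~\cite{Co18} and the
references given there.

Two general tools convert geometric information into algebraic information,
and both apply to Lipschitz maps $f \colon H \to G$ that are not
quasi-isometries. The first is due to Pansu~\cite{Pa83,Pa89}. On passing to
asymptotic cones and differentiating, one obtains a homomorphism
$\gr \fh \to \gr \fg$ of the graded Lie algebras associated to the lower
central series. This proves the conjecture within the class of \emph{Carnot
groups}, those with $\fg \cong \gr \fg$.

The second tool is averaging. Suppose that $f$ is smooth and that the
pull-backs of left-invariant forms are bounded, together with their
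left-invariant derivatives of all orders. The translates
$x \mapsto f(h)^{-1} f(hx)$, $h \in H$, then have compact closure in
$C^\infty(H,G)$. We refer to an ergodic $H$-invariant probability measure
$\mu$ on such a closure as an \emph{ergodic Lipschitz map} from $H$ to~$G$.
The formula
\[
\mu^* \omega = \int (g^* \omega)_1 \, d\mu(g), \qquad
\omega \in \textstyle\bigwedge \fg^*,
\]
induces a homomorphism of algebras
$\mu^* \colon \HH^*(\fg) \to \HH^*(\fh)$, which is bijective if $f$ is a
quasi-isometry. In this form the result is due to Antonelli and
Young~\cite{AnYo}, who work with a $\mu$-typical map in place of~$\mu$. It
extends the theorems of Shalom~\cite{Sh04}, Sauer~\cite{Sa06} and Gotfredsen
and Kyed~\cite{GoKy} on the quasi-isometry invariance of cohomology; for
recent related work see~\cite{MuSaTh}.

The cohomology algebra does not determine $\fg$; the missing information is
carried by Massey products. This leads to two questions.
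\begin{enumerate}
\item[(A)] Does $\mu^*$ respect Massey products? Is it induced by a
homomorphism $H \to G$?
\item[(B)] Suppose that $H$ is a \emph{quasi-retract} of $G$ in the sense of
Alonso~\cite{Al94}, i.e., that there are coarsely Lipschitz maps
$H \to G \to H$ whose composite is at bounded distance from the identity. Is
$H$ isomorphic to a retract of the group~$G$?
\end{enumerate}
A positive answer to the second part of (A), or to (B), would imply the
conjecture. By Pansu's theorems, (B) has a positive answer for Carnot groups.
We do not know whether the questions have been recorded in print in this form.

\subsection{Main results}

We answer both questions in the negative. For (A), the smallest non-abelian
target suffices. Let $N$ be the $3$-dimensional Heisenberg group, with
left-invariant $1$-forms $x,y,z$ satisfying
\begin{equation} \label{equ:heis}
dx = dy = 0, \qquad dz = y \wedge x.
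\end{equation}
Then $\HH^1(\fn)$ is spanned by $[x],[y]$, and $\HH^2(\fn)$ is spanned by
$[z \wedge x], [z \wedge y]$.

\begin{theorem} \label{thm:heis}
For every linear map $\tau \colon \HH^2(\fn) \to \bigwedge^2 (\R^2)^*$ there
is an ergodic Lipschitz map $\mu$ from $\R^2$ to $N$ such that $\mu^*$
vanishes on $\HH^1(\fn)$ and is equal to $\tau$ on $\HH^2(\fn)$.
\end{theorem}

\begin{remark}
A homomorphism that pulls back $x$ and $y$ to $0$ does the same to
$z \wedge x$ and $z \wedge y$. Thus, for $\tau \neq 0$, no homomorphism
induces $\mu^*$. Moreover, $[z \wedge x]$ is, up to sign, the Massey product
$\langle [y],[x],[x] \rangle$, whereas $\langle 0,0,0 \rangle = \{0\}$. Hence
$\mu^*$ need not respect Massey products.
\end{remark}

In Theorem~\ref{thm:heis} the degree-one part of $\mu^*$ still comes from a
homomorphism, namely the trivial one. Our main result shows that even this
can fail. A \emph{section} of an epimorphism is a right inverse as a map of
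sets, and the epimorphism \emph{splits} if it has a section that is a
homomorphism (a continuous one, in the case of Lie groups).

\begin{theorem} \label{thm:main}
There are a nilpotent Lie group $G$ of class $3$ and an epimorphism
$\pi \colon G \to \R^2$ that has a smooth Lipschitz section, but does not
split.

Furthermore, $G$ contains a lattice $\Gamma$ with $\pi(\Gamma) \cong \Z^2$.
The epimorphism $\Gamma \to \Z^2$ has a Lipschitz section, but it does not
split over any finite-index subgroup of~$\Z^2$.
\end{theorem}

Every epimorphism onto $\R$ splits, so the dimension of the quotient is
minimal. The next statement, which follows from standard arguments, shows
that the class is minimal as well. It also shows that no such example exists
among central extensions, where Lipschitz sections have been studied since
the work of Gersten~\cite{Ge92}.

\begin{proposition} \label{pro:optimal}
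An epimorphism of nilpotent Lie groups with a Lipschitz section splits,
provided that its kernel is abelian or that both groups are Carnot. The
latter condition holds if both groups have class at most~$2$.
\end{proposition}

From Theorem~\ref{thm:main} we obtain a strong negative answer to~(B).

\begin{corollary} \label{cor:retract}
There are nilpotent Lie groups $H$ and $\widetilde{G}$ of class $4$ such that
$H$ is a quasi-retract of $\widetilde{G}$, but no closed connected subgroup
of $\widetilde{G}$ is quasi-isometric to~$H$.

Likewise, there are finitely generated, torsion-free nilpotent groups
$\Delta$ and $\widetilde{\Gamma}$ such that $\Delta$ is a quasi-retract of
$\widetilde{\Gamma}$, but no subgroup of $\widetilde{\Gamma}$ is
quasi-isometric to~$\Delta$.
\end{corollary}

Here subgroups are given their own metrics, and they are allowed to be
distorted. Reading sections as height functions, in the spirit of Conway and
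Lagarias~\cite{CoLa90} and Thurston~\cite{Th90}, we also obtain aperiodic
tilings from nilpotent groups.

\begin{corollary} \label{cor:tiles}
Let $\Gamma$ be as in Theorem~\textup{\ref{thm:main}}. There is a finite set
of relations $g_1 g_2 = g_3 g_4$ in $\Gamma$ such that the Wang tiles with
bottom, right, left and top colours $g_1,g_2,g_3,g_4$ tile the plane, but
admit no periodic tiling.
\end{corollary}

We stress that our maps are not quasi-isometries, and that we neither prove
nor disprove the classification conjecture. The results show that a proof of
it has to use more about a quasi-isometry than the fact that it is a coarsely
Lipschitz map with a coarsely Lipschitz left inverse.

\subsection{Methods}

A smooth Lipschitz map from the plane to a Lie group amounts to a bounded
solution of the Maurer--Cartan equations, and a homomorphism amounts to a
constant solution. In coordinates $s,t$, the equations~\eqref{equ:heis} have
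the constant solutions
\[
x = \varepsilon \, ds, \qquad y = 0, \qquad z = \varepsilon^{-1} dt,
\]
for which $z \wedge x = dt \wedge ds$. As $\varepsilon \to 0$, their effect on
cohomology converges to a map of the kind described in
Theorem~\ref{thm:heis}, but $z$ becomes unbounded. We superimpose oscillating
versions of these solutions, with amplitudes $\varepsilon_j \to 0$, with
wavelengths $R_j \to \infty$, and with the roles of $s$ and $t$ alternating.
The form $y$ couples consecutive scales in such a way that the unbounded
contributions to $z$ cancel in a telescoping sum.

For Theorem~\ref{thm:main} we use three such superpositions and add equations
which say, for a constant solution, that a product of three amplitudes
vanishes. This rules out homomorphic sections. For our oscillating solution
the corresponding $2$-form has size $\varepsilon_j^{\,3}$ at wavelength
$R_j$, and it has a bounded primitive if $\varepsilon_j^{\,3} R_j$ is small
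enough. On the other hand, boundedness of $y$ requires
$\varepsilon_j \varepsilon_{j+1} R_j$ to be large. The choice
$\varepsilon_j = R_j^{-2/5}$ and $R_{j+1} = R_j^{5/4}$ meets both demands.

Superimposing spirals at separated scales is an idea of Nash~\cite{Na54}.
Lacunary series that carry a non-zero cubic flux through infinitely many
scales were constructed by Eyink~\cite{Ey94} and by Cheskidov, Constantin,
Friedlander and Shvydkoy~\cite{CCFS08}, in connection with Onsager's
conjecture. For nilpotent groups, the closest construction known to us is
that of H\"older maps into Carnot groups by Wenger and Young~\cite{WeYo}.
These works concern arbitrarily small scales, whereas ours are arbitrarily
large, and our proofs do not use their results.

\section{The Lie algebra $\fg$ and the obstruction to splitting}

We describe Lie algebras by their Maurer--Cartan equations. A complex
generator stands for two real ones, its real and imaginary parts.

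\begin{definition} \label{def:g}
Put $M = \Z/20\Z$. Let $\fg^*$ have two real generators $a,b$ and complex
generators
\[
x^\nu_m, \; y^\nu_m, \; z^\nu_m, \; p^\nu_m, \; w^\nu, \qquad
u_\mm, \; q_\mm, \; r_\mm,
\]
for $\nu \in \{1,2,3\}$, $m \in M$ and $\mm = (m_1,m_2,m_3) \in M^3$. Put
\[
\lambda^\nu_m = a + c^\nu_m \, b, \qquad \text{where} \quad c^\nu_m =
\begin{cases}
2\nu-2 & \text{if $m$ is even,} \\
2\nu-1 & \text{if $m$ is odd.}
\end{cases}
\]
The generators $a, b, x^\nu_m, y^\nu_m, u_\mm$ are closed, and
\begin{align}
dz^\nu_m & = y^\nu_{m-1} \wedge x^\nu_{m-1} + y^\nu_m \wedge x^\nu_{m+1},
\label{equ:z} \\
dw^\nu & = a \wedge b + \sum\nolimits_{m \in M} z^\nu_m \wedge x^\nu_m,
\label{equ:w} \\
dp^\nu_m & = \lambda^\nu_m \wedge x^\nu_m, \label{equ:p} \\
dq_\mm & = x^1_{m_1} \wedge x^2_{m_2} - \lambda^3_{m_3} \wedge u_\mm,
\label{equ:q} \\
dr_\mm & = x^3_{m_3} \wedge u_\mm. \label{equ:r}
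\end{align}
\end{definition}

We have made no attempt to minimise the dimension.

\begin{lemma} \label{lem:lie}
These equations define a nilpotent Lie algebra $\fg$ of class at most $3$,
with integral structure constants.
\end{lemma}

\begin{proof}
The Jacobi identity is equivalent to the right-hand sides being closed. This
is clear except in~\eqref{equ:w}. There, dropping $\nu$ and shifting the
index in one of the two sums, we obtain
\[
d \sum\nolimits_m z_m \wedge x_m =
\sum\nolimits_m y_m \wedge (x_m \wedge x_{m+1} + x_{m+1} \wedge x_m) = 0.
\]
Give the closed generators weight $1$, the generators $w^\nu$ weight $3$ and
all others weight~$2$. The differential of a generator of weight $k$ involves
only products of total weight at most~$k$. Hence $\fg$ is nilpotent of class
at most~$3$.
\end{proof}

Let $G$ be the nilpotent Lie group with Lie algebra $\fg$. As $a$ and $b$ are
closed, there is an epimorphism $\pi \colon G \to \R^2$ with $\pi^* ds = a$
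and $\pi^* dt = b$.

\begin{lemma} \label{lem:nonsplit}
The epimorphism $\pi$ does not split.
\end{lemma}

\begin{proof}
Suppose that it does. The splitting pulls back the generators to constant
$1$-forms on $\R^2$, which we denote by the same letters. Then $a = ds$,
$b = dt$, and the right-hand sides of \eqref{equ:z}--\eqref{equ:r} vanish.

By~\eqref{equ:p}, there are complex numbers $\xi^\nu_m$ with
$x^\nu_m = \xi^\nu_m \lambda^\nu_m$. By~\eqref{equ:w}, there is for each $\nu$
an index $m_\nu$ with $\xi^\nu_{m_\nu} \neq 0$. Put $\mm = (m_1,m_2,m_3)$.
Using first \eqref{equ:r} and then~\eqref{equ:q}, we obtain
\[
0 = x^3_{m_3} \wedge u_\mm = \xi^3_{m_3} \, \lambda^3_{m_3} \wedge u_\mm
= \xi^1_{m_1} \xi^2_{m_2} \xi^3_{m_3} \,
\lambda^1_{m_1} \wedge \lambda^2_{m_2}.
\]
The right-hand side is non-zero, because $c^1_{m_1} \neq c^2_{m_2}$. This is a
contradiction.
\end{proof}

\section{Producing Lipschitz maps via the Maurer--Cartan equations}

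We call a smooth form on $\R^2$ \emph{$C^\infty$-bounded} if its coefficients
and each of their partial derivatives are bounded. We write
$\lVert \cdot \rVert$ for the supremum norm and $\lVert \cdot \rVert_r$ for
the $C^r$-norm over~$\R^2$.

We use the following classical fact; see \cite[Chapter~3]{Sh97}. Let $K$ be a
Lie group and let $e_1,\ldots,e_d$ be a basis of its left-invariant $1$-forms.
If smooth $1$-forms $\alpha_1,\ldots,\alpha_d$ on $\R^2$ satisfy the same
Maurer--Cartan equations as $e_1,\ldots,e_d$, then there is a unique smooth
map $f \colon \R^2 \to K$ with $f(0)=1$ and $f^* e_k = \alpha_k$ for all~$k$.
Clearly, $f$ is Lipschitz if the $\alpha_k$ are bounded, and the translates of
$f$ correspond to the translates of $(\alpha_1,\ldots,\alpha_d)$.

\begin{lemma} \label{lem:measure}
Let $x,y,z$ be $C^\infty$-bounded real $1$-forms on $\R^2$
satisfying~\eqref{equ:heis}, and write $z \wedge x = F \, dt \wedge ds$.
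Suppose that $x$ and $y$ are uniform limits of differentials of bounded
functions, and that $F$ has mean value at least $1/2$ on some arbitrarily
large squares. Then there is an ergodic Lipschitz map $\mu$ from $\R^2$ to $N$
such that $\mu^*$ is zero on $\HH^1(\fn)$ and non-zero on $\HH^2(\fn)$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the translates of $(x,y,z)$ have compact
closure $\Omega$ in the $C^\infty$-topology. Average the point masses at these
translates over the given squares and pass to a weak limit. We obtain an
invariant probability measure on $\Omega$ for which $F(0)$ has integral at
least~$1/2$. The same inequality holds for some ergodic component~$\mu$.

The mean values of $x$ and $y$ on squares of side $R$ tend to $0$ as
$R \to \infty$, uniformly in the position of the square. The same bounds hold
for all elements of $\Omega$. Since $\mu$ is invariant, $x(0)$ and $y(0)$
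have integral~$0$.
\end{proof}

A \emph{wave} is a form $e^{i(\kappa s + \kappa' t)} \omega$, where $\omega$ is
a constant complex form and $\kappa,\kappa' \in [-1,1]$. We refer to $\kappa$
as its \emph{frequency}. A series of waves whose norms are summable converges
to a $C^\infty$-bounded form, and it can be differentiated term by term.

\begin{lemma} \label{lem:primitive}
Let $(\omega_n)$ be a countable family of waves of degree $2$ with non-zero
frequencies~$\kappa_n$. If
$\sum_n \lVert \omega_n \rVert / \lvert \kappa_n \rvert < \infty$, then
$\sum_n \omega_n$ has a $C^\infty$-bounded primitive.
\end{lemma}

\begin{proof}
If $\omega_n = F_n \, ds \wedge dt$, then the wave $(i\kappa_n)^{-1} F_n \, dt$
is a primitive of~$\omega_n$. The norms of these primitives are summable.
\end{proof}

\section{Construction of the bounded solutions}

We begin with the equations of Definition~\ref{def:g}. From now on the
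generators denote forms on $\R^2$ that are to be constructed, starting with
$a = ds$ and $b = dt$. The indices $j,k,n$ run over the non-negative
integers, congruences are modulo $20$, and $A \lesssim B$ means that
$A \le CB$ for an absolute constant~$C$. Put
\[
R_j = 2^{16 \cdot (5/4)^j}.
\]
Then $R_{j+1} = R_j^{5/4} \geq 16 R_j$ and, since $(5/4)^{19} > 64$,
\begin{equation} \label{equ:gap}
R_j \le R_k^{1/64} \qquad \text{whenever } k \ge j+19.
\end{equation}
For $\nu \in \{1,2,3\}$ we define the functions
\[
\xi^\nu_j = R_j^{-2/5} \exp\big( i (s + c^\nu_j t)/R_j \big), \qquad
X^\nu_j = -i R_j \, \xi^\nu_j, \qquad
Y^\nu_j = \frac{(-1)^j}{\xi^\nu_j \, \xi^\nu_{j+1}}.
\]
They satisfy $dX^\nu_j = \xi^\nu_j \lambda^\nu_j$ and
\begin{equation} \label{equ:sizes}
\begin{aligned}
\lVert X^\nu_j \rVert & = R_j^{3/5}, & \qquad
\lVert dX^\nu_j \rVert & \lesssim R_j^{-2/5}, \\
\lVert Y^\nu_j \rVert & = R_j^{9/10}, & \qquad
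\lVert dY^\nu_j \rVert & \lesssim R_j^{-1/10}.
\end{aligned}
\end{equation}
Consequently,
\[
x^\nu_m = \sum\nolimits_{j \equiv m} dX^\nu_j \qquad \text{and} \qquad
y^\nu_m = \sum\nolimits_{j \equiv m} dY^\nu_j
\]
are closed and $C^\infty$-bounded. At every point $x^\nu_m$ is a multiple of
$\lambda^\nu_m$, so that \eqref{equ:p} holds with $p^\nu_m = 0$.

\begin{lemma} \label{lem:zw}
There are $C^\infty$-bounded forms $z^\nu_m$ and $w^\nu$ satisfying
\eqref{equ:z} and~\eqref{equ:w}.
\end{lemma}

\begin{proof}
We fix $\nu$ and drop it from the notation. The right-hand side
of~\eqref{equ:z} is the absolutely convergent sum of the waves
$dY_j \wedge dX_k$ over all pairs $(j,k)$ such that
\[
(j,k) \equiv (m-1,m-1) \qquad \text{or} \qquad (j,k) \equiv (m,m+1).
\]
First consider the pairs with $k \in \{j,j+1\}$. They are $(n-1,n-1)$ and
$(n,n+1)$, for $n \equiv m$ with $n \ge 1$, together with $(0,1)$ if $m = 0$.
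As $\lambda_{n-1} = \lambda_{n+1}$, we have
\[
Y_{n-1} \, dX_{n-1} + Y_n \, dX_{n+1} =
\frac{(-1)^{n-1} \lambda_{n-1} + (-1)^n \lambda_{n+1}}{\xi_n} = 0
\qquad \text{for } n \ge 1.
\]
Thus all these terms cancel, except for
$dY_0 \wedge dX_1 = d(\lambda_1/\xi_0)$.

Let $S_m$ be the set of the remaining pairs. For $(j,k) \in S_m$ we have
$k \ge j+20$ or $k \le j-19$, and we put
\[
\beta_{jk} =
\begin{cases}
Y_j \, dX_k & \text{if $k > j$,} \\
-X_k \, dY_j & \text{if $k < j$.}
\end{cases}
\]
In both cases $d\beta_{jk} = dY_j \wedge dX_k$. From \eqref{equ:gap}
and~\eqref{equ:sizes} we deduce that
\[
R_{\min(k,j+1)} \, \lVert \beta_{jk} \rVert \lesssim
\begin{cases}
R_j^{43/20} R_k^{-2/5} \le R_k^{-1/3} & \text{if $k > j$,} \\
R_k^{8/5} R_j^{-1/10} \le R_j^{-3/40} & \text{if $k < j$,}
\end{cases}
\]
and therefore
\begin{equation} \label{equ:summable}
\sum\nolimits_{(j,k) \in S_m} R_{\min(k,j+1)} \, \lVert \beta_{jk} \rVert
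< \infty.
\end{equation}
In particular, the forms
\[
z_0 = \frac{\lambda_1}{\xi_0} + \sum_{(j,k) \in S_0} \beta_{jk}, \qquad
z_m = \sum_{(j,k) \in S_m} \beta_{jk} \quad \text{for } m \neq 0
\]
are $C^\infty$-bounded and satisfy~\eqref{equ:z}.

It remains to find a $C^\infty$-bounded primitive of
$ds \wedge dt + \sum_m z_m \wedge x_m$. Expanding the sum, we meet three kinds
of waves.

\smallskip

\noindent \textit{Case} $1$: the term $(\lambda_1/\xi_0) \wedge dX_0$. It is
equal to $\lambda_1 \wedge \lambda_0 = - ds \wedge dt$ and cancels the first
summand.

\smallskip

\noindent \textit{Case} $2$: the terms $(\lambda_1/\xi_0) \wedge dX_n$ with
$n \equiv 0$ and $n > 0$. Their norms are summable, and their frequencies
$R_n^{-1} - R_0^{-1}$ have absolute value at least $1/(2R_0)$. Hence
Lemma~\ref{lem:primitive} applies.

\smallskip

\noindent \textit{Case} $3$: the terms $\beta_{jk} \wedge dX_n$ with
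$(j,k) \in S_m$ and $n \equiv m$. Such a term has frequency
\[
\kappa = R_k^{-1} + R_n^{-1} - R_j^{-1} - R_{j+1}^{-1}.
\]
Here $k \notin \{j,j+1\}$, and $k \neq n$ because $k \equiv m \pm 1$. Thus
$R_k^{-1}$ is not cancelled, and at most one of $R_j^{-1}$, $R_{j+1}^{-1}$ is
cancelled. The least index $h$ that survives satisfies $h \le \min(k,j+1)$,
and
\[
\lvert \kappa \rvert \ge \big( 1 - \tfrac{3}{16} \big) R_h^{-1} \ge
\frac{1}{2 R_{\min(k,j+1)}}.
\]
By \eqref{equ:summable} and $\sum_n \lVert dX_n \rVert < \infty$,
Lemma~\ref{lem:primitive} applies to these terms as well.
\end{proof}

\begin{lemma} \label{lem:uqr}
There are $C^\infty$-bounded forms $u_\mm, q_\mm, r_\mm$ satisfying
$du_\mm = 0$, \eqref{equ:q} and~\eqref{equ:r}.
\end{lemma}

\begin{proof}
Fix $\mm$ and abbreviate $\lambda^\nu = \lambda^\nu_{m_\nu}$ and
$c^\nu = c^\nu_{m_\nu}$, so that $0 \le c^1 < c^2 < c^3 \le 5$. For
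$j \equiv m_1$ and $k \equiv m_2$ we have
\begin{align*}
dX^1_j \wedge dX^2_k & = (c^2 - c^1) \, \xi^1_j \xi^2_k \, ds \wedge dt, \\
\lambda^3 \wedge d(\xi^1_j \xi^2_k) & =
-i D_{jk} \, \xi^1_j \xi^2_k \, ds \wedge dt,
\end{align*}
where
\[
D_{jk} = \frac{c^3 - c^1}{R_j} + \frac{c^3 - c^2}{R_k} \ge
\frac{1}{R_j} + \frac{1}{R_k}.
\]
Hence the function $U_{jk} = i (c^2 - c^1) D_{jk}^{-1} \, \xi^1_j \xi^2_k$
satisfies
\[
\lambda^3 \wedge dU_{jk} = dX^1_j \wedge dX^2_k \qquad \text{and} \qquad
\lVert dU_{jk} \rVert \lesssim (R_j R_k)^{-2/5}.
\]
Thus $u_\mm = \sum_{j \equiv m_1} \sum_{k \equiv m_2} dU_{jk}$ is closed and
$C^\infty$-bounded, and \eqref{equ:q} holds with $q_\mm = 0$.

The right-hand side of~\eqref{equ:r} is the sum of the waves
$dX^3_n \wedge dU_{jk}$, for $n \equiv m_3$. Their frequencies are
\[
R_j^{-1} + R_k^{-1} + R_n^{-1} \ge (R_j R_k R_n)^{-1/3},
\]
and their norms are $\lesssim (R_j R_k R_n)^{-2/5}$. Since
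$\sum_{j,k,n} (R_j R_k R_n)^{-1/15} < \infty$, Lemma~\ref{lem:primitive}
provides~$r_\mm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have found a bounded smooth solution of all the equations in
Definition~\ref{def:g}, with $a = ds$ and $b = dt$. The corresponding map
$\sigma \colon \R^2 \to G$ is a smooth Lipschitz section of~$\pi$. By
Lemma~\ref{lem:nonsplit}, $\pi$ does not split. The class of $G$ is at most
$3$ by Lemma~\ref{lem:lie}, and it is at least $3$ by
Proposition~\ref{pro:optimal}, which is proved independently in the next
section.

The structure constants of $\fg$ are rational and $\pi$ is defined over the
rationals. By Malcev's theory \cite[Chapter~II]{Ra72}, there is a cocompact
lattice $\Gamma$ in $G$ such that $\pi(\Gamma)$ is a lattice in $\R^2$ and
$\Gamma \cap \ker \pi$ is cocompact in $\ker \pi$. Hence, for every
$v \in \pi(\Gamma)$, some element of $\Gamma \cap \pi^{-1}(v)$ lies within a
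fixed distance of $\sigma(v)$. Choosing such elements, we obtain a section
$\pi(\Gamma) \to \Gamma$ that is Lipschitz for the word metrics. A splitting
over a finite-index subgroup of $\pi(\Gamma)$ would extend to a splitting
of~$\pi$, which does not exist.
\end{proof}

For the Heisenberg group we need real-valued oscillations. These have zeros
and cannot be inverted as the $\xi_j$ were. We use approximate square waves
instead, and compensate for their zeros by a bounded Riesz product.

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
The group $\mathrm{SL}_2(\R)$ acts on $N$ by automorphisms, and on
$\HH^2(\fn)$ through a $2$-dimensional irreducible representation. It is
therefore transitive on the non-zero linear maps~$\tau$. Since $\tau = 0$ is
realised by the constant map, it suffices to produce forms $x,y,z$ as in
Lemma~\ref{lem:measure}.

By smoothing, rescaling and translating a square wave, choose smooth
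$1$-periodic functions $f_j \colon \R \to \R$ such that
\[
\int_0^1 f_j = 0, \qquad \int_0^1 f_j^{\,2} = 1, \qquad f_j(0) = 1, \qquad
f_j^{\,2} \le 1 + 2^{-j}.
\]
Put $\delta = 10^{-3}$ and $\varepsilon_0 = 1$, and choose
$\varepsilon_1, \varepsilon_2, \ldots > 0$ successively so that
\begin{equation} \label{equ:eps}
\varepsilon_k \Big( 1 + \sum\nolimits_{j \le k-2}
(\varepsilon_j \varepsilon_{j+1})^{-1} \Big) \le \delta \, 2^{-k}
\qquad \text{for } k \ge 1.
\end{equation}
We use a new sequence of wavelengths: positive integers $R_0, R_1, \ldots$,
each dividing the next, to be specified below. Put $\ell_j = s$ for even $j$
and $\ell_j = t$ for odd $j$, and define
\begin{align*}
\phi_j & = f_j(\ell_j/R_j), & P_j & = \prod\nolimits_{k \ge j} \phi_k^{\,2}, \\
g_j & = \frac{(-1)^j \phi_j P_{j+1}}{\varepsilon_j}, &
Y_j & = \frac{(-1)^j \phi_j \phi_{j+1} P_{j+2}}
{\varepsilon_j \varepsilon_{j+1}}.
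\end{align*}
Let $X_j$ and $\Phi_j$ be the periodic functions that vanish at the origin and
satisfy
\[
dX_j = \varepsilon_j \phi_j \, d\ell_j, \qquad
d\Phi_j = (\phi_j^{\,2} - 1) \, d\ell_j,
\]
and put $\Phi_{-1} = 0$. We choose the $R_j$ so that, for all $j$,
\begin{enumerate}
\item[(i)] $\lVert d\phi_j \rVert_j \le 2^{-j}$;
\item[(ii)] each of $dY_j$, $\, dg_j$, $\, \Phi_{j-1} \, dg_j$ and
$\sum_{k<j} X_k \, dY_j$ has $C^j$-norm at most $\delta \, 2^{-j}$;
\item[(iii)] $P_0$ has mean value at least $3/4$ on $[0,R_j]^2$.
\end{enumerate}

This choice is possible for the following reasons. Condition (i) holds for
large~$R_j$. Together with $\phi_k(0) = 1$, it ensures that the products $P_j$
converge locally uniformly, that $0 \le P_j \le 5$, and that their derivatives
of any given order are bounded uniformly in~$j$. In (ii), the functions
$\Phi_{j-1}$ and $X_k$, $k<j$, depend only on $R_0,\ldots,R_{j-1}$. By the
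product rule, the $C^j$-norms of $dY_j$ and $dg_j$ are at most
$C_j \sum_{k \ge j} \lVert d\phi_k \rVert_j$, with $C_j$ independent of the
wavelengths. Thus (ii) follows from lower bounds on the $R_k$, $k \ge j$, in
terms of $R_0,\ldots,R_{j-1}$. For (iii), let $A_j$ be the mean value of
$\phi_0^{\,2} \cdots \phi_j^{\,2}$ on $[0,R_j]^2$. Then $A_0 = 1$, and
$A_j \to A_{j-1}$ as $R_j \to \infty$, so we can keep all $A_j$ above $9/10$.
Moreover, $P_{j+1} \ge 9/10$ on $[0,R_j]^2$ if the $R_k$, $k > j$, are large
enough in terms of~$R_j$. Altogether, each $R_k$ is subject to finitely many
lower bounds, and these involve only its predecessors.

Put $x = \sum_k dX_k$ and $y = \sum_j dY_j$. These forms are closed and
$C^\infty$-bounded, and they are uniform limits of differentials of bounded
functions. Writing $\gamma_j = g_j \, d\ell_{j+1}$ and using
$\ell_{j+2} = \ell_j$, we obtain
\[
Y_j \, dX_{j+1} = \gamma_j, \qquad
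Y_j \, dX_j = - \phi_j^{\,2} \, \gamma_{j+1} =
- \gamma_{j+1} - g_{j+1} \, d\Phi_j,
\]
and hence
\[
dY_j \wedge (dX_j + dX_{j+1}) =
d \big( \gamma_j - \gamma_{j+1} + \Phi_j \, dg_{j+1} \big).
\]
By (ii), $d\gamma_j \to 0$ uniformly. Summing over $j$, we conclude that
$y \wedge x = dz$ for $z = \gamma_0 + \rho$, where
\[
\rho = \sum\nolimits_j \Big( \Phi_j \, dg_{j+1} +
\sum\nolimits_{k \ge j+2} Y_j \, dX_k -
\sum\nolimits_{k<j} X_k \, dY_j \Big).
\]
By \eqref{equ:eps}, (i) and (ii), this series converges in every $C^r$-norm.
Since $\lVert Y_j \, dX_k \rVert \le
15 \varepsilon_k / (\varepsilon_j \varepsilon_{j+1})$, we have
$\lVert \rho \rVert \le 20 \delta$. Furthermore,
$\lVert \gamma_0 \rVert \le 8$, $\, \lVert x - dX_0 \rVert \le 2\delta$ and
$\lVert x \rVert \le 2$. Finally,
$\gamma_0 \wedge dX_0 = P_0 \, dt \wedge ds$, so that
\[
\lVert z \wedge x - P_0 \, dt \wedge ds \rVert \le
8 \cdot 2\delta + 20\delta \cdot 2 < 1/4.
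\]
In view of (iii), the hypotheses of Lemma~\ref{lem:measure} are satisfied.
\end{proof}

\section{Optimality, quasi-retracts and aperiodic tilings}

In this section we prove Proposition~\ref{pro:optimal} and derive
Corollaries~\ref{cor:retract} and~\ref{cor:tiles} from Theorem~\ref{thm:main}.
We use two theorems of Pansu. The asymptotic cone of a nilpotent Lie group $K$
is the Carnot group with Lie algebra $\gr \fk$, equipped with a
Carnot--Carath\'eodory metric~\cite{Pa83}. A Lipschitz map between Carnot
groups has, at almost every point, a differential that is a graded
homomorphism~\cite{Pa89}. In particular, quasi-isometric nilpotent Lie groups
have isomorphic graded Lie algebras.

\begin{proof}[Proof of Proposition~\ref{pro:optimal}]
Let $\psi \colon K \to H$ be an epimorphism with a Lipschitz section~$\sigma$.

First suppose that $\ker \psi$ is abelian. Then each fibre $\psi^{-1}(h)$ is a
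real affine space, and multiplication
$\psi^{-1}(h) \times \psi^{-1}(h') \to \psi^{-1}(hh')$ is an affine map. For
fixed $h$, the function $g \mapsto \sigma(g)^{-1} \sigma(gh)$ from $H$ to
$\psi^{-1}(h)$ is bounded. Let $\overline{\sigma}(h)$ be its average with
respect to a right-invariant mean on the amenable group~$H$. Averaging the
identity
\[
\sigma(g)^{-1} \sigma(ghh') =
\big( \sigma(g)^{-1} \sigma(gh) \big) \big( \sigma(gh)^{-1} \sigma(ghh') \big)
\]
shows that the section $\overline{\sigma}$ is a homomorphism. It is continuous
at $1$, because $\sigma$ is Lipschitz.

Now suppose that $K$ and $H$ are Carnot. On asymptotic cones, $\psi$ induces
$\gr \psi$, and $\sigma$ induces a Lipschitz right inverse of it. A
differential of this right inverse is a homomorphism $\gr \fh \to \gr \fk$
that is again right inverse to $\gr \psi$. There are isomorphisms
$\fh \cong \gr \fh$ and $\fk \cong \gr \fk$ that induce the identity on the
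abelianisations. We thus obtain a homomorphism $\theta \colon H \to K$ such
that $\psi \theta$ induces the identity on $H/[H,H]$. As $H$ is nilpotent,
$\psi \theta$ is an automorphism, and $\theta (\psi \theta)^{-1}$ is a
splitting.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:retract}]
Let $E$ be the filiform group whose Lie algebra has a basis $e_0,\ldots,e_4$
with non-zero brackets $[e_0,e_k] = e_{k+1}$ for $1 \le k \le 3$, and put
$H = E \times E$. Then $H$ is a Carnot group of class $4$ whose centre is the
fourth term of its lower central series. The $e_0$-coordinates of the two
factors define a split epimorphism $\chi \colon H \to \R^2$. With
$\pi \colon G \to \R^2$ and its smooth Lipschitz section $\sigma$ as in
Theorem~\ref{thm:main}, put
\[
\widetilde{G} = \{ (h,g) \in H \times G \mid \chi(h) = \pi(g) \}.
\]
This is a nilpotent Lie group of class~$4$. The projection
$\widetilde{G} \to H$ has the section $h \mapsto (h, \sigma(\chi(h)))$, whose
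derivative is bounded. Hence $H$ is a quasi-retract of~$\widetilde{G}$.

Suppose that a closed connected subgroup $K \le \widetilde{G}$ is
quasi-isometric to~$H$. Then $\gr \fk \cong \fh$. The leading term of a
central element of $\fk$ is central in $\gr \fk$, so the centre of $\fk$ lies
in the fourth term of the lower central series. Since $\fg$ has class $3$, the
centre of $\fk$ therefore projects trivially to $\fg$, and thus injectively
to~$\fh$. Every non-zero ideal of $\fk$ meets the centre, so the projection
$\fk \to \fh$ is injective. The dimensions agree, and it is an isomorphism.
Composing a splitting $\R^2 \to H$ of $\chi$ with $H \cong K \to G$, we obtain
a splitting of~$\pi$. This contradicts Theorem~\ref{thm:main}.

The groups $H$ and $\widetilde{G}$ are defined over the rationals, so they
contain cocompact lattices $\Delta$ and $\widetilde{\Gamma}$. Every subgroup
of $\widetilde{\Gamma}$ is a cocompact lattice in a closed connected subgroup
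of $\widetilde{G}$; see \cite[Chapter~II]{Ra72}. The second assertion thus
follows from the first.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tiles}]
Let $\sigma \colon \Z^2 \to \Gamma$ be a Lipschitz section. For $v \in \Z^2$
and a standard basis vector $e$, colour the edge from $v$ to $v+e$ with
$\sigma(v)^{-1} \sigma(v+e)$. Only finitely many colours occur, and hence only
finitely many coloured unit squares. Each of them satisfies a relation
$g_1 g_2 = g_3 g_4$, and together they tile the plane.

Conversely, given any tiling by these squares, multiply the colours along edge
paths starting at the origin. The relations show that this defines a map
$\sigma' \colon \Z^2 \to \Gamma$, and it is a section. If the tiling is
invariant under a subgroup $A \le \Z^2$, then
$\sigma'(v+v') = \sigma'(v) \sigma'(v')$ for $v \in A$, so that $\sigma'$ is a
splitting over~$A$. By Theorem~\ref{thm:main}, $A$ cannot have finite index.
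By the pigeonhole principle, a finite set of Wang tiles that admits a tiling
with one non-zero period also admits a tiling with two independent periods.
Hence no tiling has a non-zero period.
\end{proof}

\end{document}
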